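\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\mc}{\mathcal}
\newcommand{\E}{\mathbb{E}}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\ceil}[1]{\lceil #1\rceil}
\DeclareMathOperator{\fix}{fix}

\title{A Short Proof of the Exact Bound for\\ Difference-Isomorphic Graph Families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How large can a family of graphs be if every two of its members $G,H$ must be related in a prescribed way? Alon, Gujgiczer, K\"orner, Milojevi\'c and Simonyi posed this question for the requirement that $G\setminus H$ be isomorphic to $H\setminus G$. Gishboliner, Jin and Sudakov found the exact answer for $r$-uniform hypergraphs on $n\ge n_0(r)$ vertices. We give a short elementary proof of their theorem, including the description of the extremal families. The proof covers all uniformities $2\le r\le n-2$ at once, with $n_0$ independent of $r$. It also leads to a sharp stability result for graphs, settling a question that they left open.
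\end{abstract}

\section{Introduction}

A condition imposed on every pair of members of a family can severely limit its size. The classical example is the Erd\H{o}s--Ko--Rado theorem \cite{EKR} on intersecting families of sets. When the members are graphs on a common vertex set, the condition can refer to their structure as well as their size. For instance, confirming a conjecture of Simonovits and S\'os, Ellis, Filmus and Friedgut \cite{EFF} showed that a family in which every two graphs share a triangle contains at most one eighth of all graphs on $[n]$. Conditions on symmetric differences lead to the graph codes of Alon, Gujgiczer, K\"orner, Milojevi\'c and Simonyi \cite{AGKMS}; see \cite{Alon} for a survey.

This note concerns a question from \cite{AGKMS} which compares the two halves of the symmetric difference. We identify an $r$-uniform hypergraph, or $r$-graph, on $[n]$ with its set of edges.

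\begin{definition}
We call a family $\mc G$ of $r$-graphs on $[n]$ \emph{difference-isomorphic} when $G\setminus H\cong H\setminus G$ for all $G,H\in\mc G$.
\end{definition}

Alon et al.\ asked how large such a family of graphs can be, and gave an example made of $n^{(1+o(1))n}$ star forests. Gishboliner, Jin and Sudakov \cite{GJS} discovered far larger examples. An involution of $[n]$ groups the edges that it moves into pairs, and the $r$-graphs formed by selecting one edge from each pair are a difference-isomorphic family. For the best involution, the number of pairs is
\[
f_r(n):=\frac12\left(\binom nr-p\right),\qquad\text{where}\qquad
p:=\begin{cases}
0 & \text{for odd $r$ and even $n$},\\[2pt]
\binom{\floor{n/2}}{\floor{r/2}} & \text{in all other cases}.
\end{cases}
\]
The main theorem of \cite{GJS} says that this construction is optimal for every $r\ge2$ and all $n\ge n_0(r)$. We give a short proof, in which the threshold does not depend on $r$.

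\begin{theorem}\label{thm:main}
There is an absolute constant $n_0$ such that, whenever $n\ge n_0$ and $2\le r\le n-2$, the maximum size of a difference-isomorphic family of $r$-graphs on $[n]$ is $2^{f_r(n)}$.
\end{theorem}

The only earlier proof we know of is the one in \cite{GJS}. It compares the cycle structures of pairs of permutations through a sequence of increasingly precise estimates, and needs a long additional argument when $r=2$. We keep its basic notions and its general plan, which is to find one involution that accounts for much of the family and then to exclude all other members. However, we carry out the first step by a weighted extremal choice and a single union bound, and the second by considering one quadratic polynomial. Like the original, the proof shows that in an extremal family one involution supplies all the isomorphisms.

\paragraph{Paper organization:}
Section~\ref{sec:basics} sets up the notation, recalls the construction and states a stability theorem which implies Theorem~\ref{thm:main}. That theorem is proved in Section~\ref{sec:proof}, and Section~\ref{sec:concluding} discusses the remaining values of $n$ and $r$. The appendix, which is not needed for Theorem~\ref{thm:main}, gives sharp stability bounds.

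\section{Definitions, the Construction, and Two Estimates}\label{sec:basics}

Replacing every edge by its complement in $[n]$ commutes with permutations and with differences of hypergraphs, and $f_r(n)=f_{n-r}(n)$. We may therefore assume throughout that $2\le r\le n/2$. We also assume that $n$ exceeds a large absolute constant. An \emph{edge} is any $r$-subset of $[n]$, and a \emph{graph} is a set of edges. We abbreviate
\[
f:=f_r(n),\qquad q:=\binom{n-2}{r-1},\qquad\text{so that}\qquad \binom nr=2f+p\quad\text{and}\quad q\ge n-2.
\]
Put $G(e)=1$ if $e\in G$ and $G(e)=0$ otherwise. For $\varphi\in S_n$, let $\fix(\varphi)$ be the number of \emph{edges} fixed by $\varphi$, and let
\[
N_\varphi(G):=\{H:\varphi(G\setminus H)=H\setminus G\}.
\]
The symmetry above and the elementary material up to Proposition~\ref{prop:classes} come from \cite{GJS}. We include the proofs.

\begin{definition}[Choosable pairs]
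The pair $\{e,\varphi(e)\}$ is \emph{choosable} for $(G,\varphi)$ if $e\in G$ and $\varphi(e)\notin G$. To \emph{flip} it is to replace $e$ by $\varphi(e)$.
\end{definition}

\begin{lemma}\label{lem:cube}
The choosable pairs for $(G,\varphi)$ are disjoint, and $N_\varphi(G)$ consists of the graphs obtained from $G$ by flipping any set of them. Moreover,
\begin{equation}\label{eq:cube}
\log_2|N_\varphi(G)|=\tfrac12\,\big|\{e:G(e)\ne G(\varphi(e))\}\big|.
\end{equation}
\end{lemma}

\begin{proof}
The pairs are disjoint because $\varphi$ is injective and each pair goes from an edge inside $G$ to an edge outside $G$. By definition, $H\in N_\varphi(G)$ if and only if $H=(G\setminus X)\cup\varphi(X)$ for some $X\subseteq G$ with $\varphi(X)\cap G=\emptyset$, which is the claimed description. Finally, along each cycle of $\varphi$ on the edges, $G(e)$ drops from $1$ to $0$ as often as it rises from $0$ to $1$. So the right side of \eqref{eq:cube} counts the choosable pairs.
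\end{proof}

\subsection{Involutions, the construction, and stability}

Say that a set \emph{splits} a pair of vertices if it contains exactly one of them. Let $\psi$ be an involution (we allow the identity). By pairing up fixed points, extend its $2$-cycles to a set $\mc M_\psi$ of $\floor{n/2}$ disjoint pairs of vertices. Exactly $p$ edges split no pair of $\mc M_\psi$. All of them are fixed by $\psi$, and if $\psi$ has at most one fixed point then no other edge is. Hence
\begin{equation}\label{eq:fix}
\fix(\psi)\ge p,\quad\text{with equality if $\psi$ has at most one fixed point.}
\end{equation}
We call the sets $N_\psi(G)$ the \emph{$\psi$-classes}. A family is an \emph{involution clique} if there is an involution $\psi$ with $\psi(G\setminus H)=H\setminus G$ for all its members $G,H$.

\begin{proposition}\label{prop:classes}
For an involution $\psi$, the $\psi$-classes partition the set of all graphs into involution cliques. The class $N_\psi(G)$ has size $2^f$ if $\fix(\psi)=p$ and $G(e)+G(\psi(e))=1$ for every edge $e$ moved by $\psi$. Otherwise its size is at most $2^{f-1}$.
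\end{proposition}

\begin{proof}
The choosable pairs for $(G,\psi)$ are the two-element orbits of $\psi$ that contain exactly one edge of $G$. Thus $H\in N_\psi(G)$ if and only if $G$ and $H$ have the same number of edges in each orbit, and this is an equivalence relation. The statement about sizes holds because there are $f-\frac12(\fix(\psi)-p)\le f$ two-element orbits.
\end{proof}

Together with \eqref{eq:fix}, this gives the lower bound in Theorem~\ref{thm:main}, and the upper bound for involution cliques. It remains to prove the following result, which also shows that the extremal families are exactly the classes of size $2^f$.

\begin{theorem}\label{thm:stability}
Let $n\ge n_0$ and $2\le r\le n-2$. A difference-isomorphic family of $r$-graphs on $[n]$ with more than $0.8\cdot2^{f_r(n)}$ members is an involution clique.
\end{theorem}

For $r=2$, the corresponding factor in \cite[Theorem~2.7]{GJS} is $1-n^{-O(\sqrt n)}$, and it was left open there whether a family other than an involution clique can have size $(1-o(1))2^{f}$. Theorem~\ref{thm:stability} shows that it cannot. For fixed $r\ge3$, the factor in \cite{GJS} is $2^{-\Omega(n^{r-2})}$, which we recover in the appendix.

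\subsection{Two estimates on permutations}

The first estimate says that distinct permutations act very differently on the edges. The second extends \eqref{eq:fix} to permutations that are close to their inverses.

\begin{lemma}\label{lem:distance}
If $\varphi,\varphi'\in S_n$ differ on $k\ge1$ vertices, then they differ on at least $\max\{2q,kn/3\}$ edges.
\end{lemma}

\begin{proof}
Let $v$ be one of the $k$ vertices moved by $\sigma=\varphi^{-1}\varphi'$. Then $\sigma$ moves all $2q$ edges that split $\{v,\sigma(v)\}$, and $q$ of these contain $v$. Summing over $v$ shows that $\sigma$ moves at least $kq/r$ edges. Finally $q/r\ge n/3$, since $q=n-2$ for $r=2$ and $q\ge\binom{n-2}2$ for $3\le r\le n/2$.
\end{proof}

\begin{lemma}\label{lem:fix}
We have $p\le(\frac12+O(\frac1n))q$. If $\varphi$ and $\varphi^{-1}$ differ on $d$ edges, then $\fix(\varphi)\ge p-3d/n$.
\end{lemma}

\begin{proof}
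For $r=2$ we have $p=\floor{n/2}$ and $q=n-2$. By Lemma~\ref{lem:distance}, $\varphi$ and $\varphi^{-1}$ differ on $k\le3d/n$ vertices. On the other vertices $\varphi$ is an involution, so $\fix(\varphi)\ge\floor{(n-k)/2}\ge p-k$ by \eqref{eq:fix}. For $r\ge3$ we have
$q\ge\binom{\floor{n/2}}{\floor{r/2}}\binom{\ceil{n/2}-2}{\ceil{r/2}-1}\ge pn/3$.
So either $d=0$ and \eqref{eq:fix} applies, or $d\ge2q$ and $p-3d/n\le0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{Proof overview}

Let $\mc G$ be difference-isomorphic. For each $H\in\mc G$, the sets $N_\varphi(H)$ cover $\mc G$, and we look for an $H$ for which only one of them matters. Suppose that $H$ is drawn at random from a set $N_\alpha(G)$. By \eqref{eq:cube}, $N_\varphi(H)$ is typically small unless $\varphi$ swaps the two edges in nearly every choosable pair for $(G,\alpha)$. By Lemma~\ref{lem:distance}, at most one permutation can do this. Its inverse does equally well, so it must be an involution.

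The obstacle is that $H$ has to belong to $\mc G$, which may occupy only a tiny part of $N_\alpha(G)$. We overcome it by choosing $(G,\alpha)$ to maximize $|N_\alpha(G)\cap\mc G|^2/|N_\alpha(G)|$. This step was suggested by the Cotlar--Stein almost-orthogonality lemma (see \cite[Chapter~VII]{Stein}), although we do not use that lemma. The outcome is that all but $o(2^f)$ members of $\mc G$ lie in one $\psi$-class.

To finish, take a member $G$ outside this class, and let $H$ range over the class. We compare the numbers of pairs of adjacent edges in $G\setminus H$ and in $H\setminus G$. Their difference is a nonzero polynomial of degree at most two, so at least a quarter of a full-sized class is missing from $\mc G$.

\subsection{One class contains almost the whole family}

Given a graph $G$ and $\alpha\in S_n$, call two edges \emph{partners} if they form a choosable pair for $(G,\alpha)$. For $\varphi\in S_n$, let $b(\varphi)$ be the number of edges that have a partner and are not mapped to it by $\varphi$.

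\begin{lemma}\label{lem:average}
If $H$ is a uniformly random member of $N_\alpha(G)$, then for every $\varphi\in S_n$,
\[
\log_2\E|N_\varphi(H)|\le f-\tfrac1{32}\big(b(\varphi)-p\big)+\tfrac{15}{32}\big(p-\fix(\varphi)\big).
\]
\end{lemma}

\begin{proof}
Generate $H$ by tossing a fair coin for each choosable pair for $(G,\alpha)$. Let $R$ be the set of edges counted by $b(\varphi)$ that are moved by $\varphi$, so $|R|\ge b(\varphi)-\fix(\varphi)$. For $e\in R$, the event $H(e)=H(\varphi(e))$ has probability $\frac12$, because the coin that decides $H(e)$ does not affect $H(\varphi(e))$. Each such event involves at most two coins, and each coin is involved in at most four events. So each event shares a coin with at most six others, and we can greedily select $t\ge|R|/7$ mutually independent events. If $Z$ of them occur, then \eqref{eq:cube} gives
\[
|N_\varphi(H)|\le2^{f+(p-\fix(\varphi))/2}\cdot2^{-Z/2}.
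\]
The lemma follows, since $\E\,2^{-Z/2}=\big(\frac{1+2^{-1/2}}2\big)^t\le2^{-7t/32}\le2^{-(b(\varphi)-\fix(\varphi))/32}$.
\end{proof}

\begin{lemma}\label{lem:class}
For every difference-isomorphic family $\mc G$, there are an involution $\psi$ and a $\psi$-class $\mc Q$ such that $|\mc G\setminus\mc Q|\le2^{f+2-q/600}$.
\end{lemma}

\begin{proof}
Assume that $\mc G\ne\emptyset$, and put $M=\max\{|\mc G|,2^f\}$. Choose $G\in\mc G$ and $\alpha\in S_n$ maximizing $|N_\alpha(G)\cap\mc G|^2/|N_\alpha(G)|$, and let $\mc A=N_\alpha(G)\cap\mc G$. For $\varphi\in S_n$, let $s(\varphi)$ be the average of $|N_\varphi(H)\cap\mc G|$ over $H\in\mc A$. By Cauchy--Schwarz and maximality,
\begin{equation}\label{eq:transfer}
s(\varphi)^2\le\frac1{|\mc A|}\sum_{H\in\mc A}|N_\varphi(H)\cap\mc G|^2
\le\frac1{|\mc A|}\sum_{H\in\mc A}\frac{|\mc A|^2}{|N_\alpha(G)|}\,|N_\varphi(H)|
\le|\mc A|\cdot\E|N_\varphi(H)|,
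\end{equation}
where the expectation is over all of $N_\alpha(G)$, as in Lemma~\ref{lem:average}. Let $u$ be the number of edges without a partner. Then
\begin{equation}\label{eq:A}
|\mc A|\le M\cdot2^{-(u-p)/64}.
\end{equation}
Indeed, use $|\mc A|\le|\mc G|$ if $u\le p$, and $|\mc A|\le|N_\alpha(G)|=2^{f-(u-p)/2}$ if $u>p$.

Let $\psi\in S_n$ minimize $b$. Put $P=S_n\setminus\{\psi\}$ if $\psi$ is an involution, and $P=S_n$ otherwise. Fix $\varphi\in P$, let $k$ be the number of vertices on which it differs from $\psi$, and set $\Delta=u+2b(\varphi)$. Any $\varphi'$ with $b(\varphi')\le b(\varphi)$ differs from $\varphi$ on at most $u+b(\varphi)+b(\varphi')\le\Delta$ edges. This applies to $\varphi'=\psi$. It also applies to $\varphi'=\varphi^{-1}$, because being partners is symmetric and so $b(\varphi^{-1})=b(\varphi)$. As $\varphi\in P$, at least one of $\psi,\varphi^{-1}$ is different from $\varphi$. Lemmas~\ref{lem:distance} and~\ref{lem:fix} therefore give
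\[
\Delta\ge\max\{2q,kn/3\},\qquad 3p\le\big(\tfrac34+O(\tfrac1n)\big)\Delta,\qquad p-\fix(\varphi)\le3\Delta/n.
\]
Substituting \eqref{eq:A} and Lemma~\ref{lem:average} into \eqref{eq:transfer}, we obtain
\[
s(\varphi)^2\le M^2\cdot2^{-(\Delta-3p)/64+2\Delta/n}\le M^2\cdot2^{-\Delta/300}\le M^2\cdot2^{-(q+kn/6)/300}.
\]
At most $\binom nkk!\le n^k$ permutations differ from $\psi$ on exactly $k$ vertices, so
\[
\sum_{\varphi\in P}s(\varphi)\le M\cdot2^{-q/600}\sum_{k\ge0}\big(n2^{-n/3600}\big)^k\le2M\cdot2^{-q/600}.
\]
Hence some $H\in\mc A$ satisfies $\sum_{\varphi\in P}|N_\varphi(H)\cap\mc G|\le2M\cdot2^{-q/600}$. Take $\mc Q=N_\psi(H)$ if $\psi$ is an involution, and any class of any involution otherwise. Since the sets $N_\varphi(H)$ with $\varphi\in S_n$ cover $\mc G$, we get $|\mc G\setminus\mc Q|\le2M\cdot2^{-q/600}$. This is at most $M/2$, and $|\mc Q|\le2^f$, so $M\le2^{f+1}$. The stated bound follows.
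\end{proof}

\subsection{A graph outside the class}

We use the standard fact that a nonzero multilinear polynomial of degree at most $d$ is nonzero on at least a $2^{-d}$ fraction of $\{0,1\}^m$ (see, e.g., \cite{NS}). To see this, take a monomial of top degree: however the variables outside it are fixed, the polynomial remains nonzero.

\begin{lemma}\label{lem:outside}
Let $\psi$ be an involution, $\mc Q$ a $\psi$-class, and $G\notin\mc Q$ a graph. Then at most $\frac34\cdot2^f$ graphs $H\in\mc Q$ satisfy $G\setminus H\cong H\setminus G$.
\end{lemma}

\begin{proof}
In this proof, ``fixed'' and ``moved'' refer to $\psi$. By Proposition~\ref{prop:classes}, we may assume that $|\mc Q|=2^f$. Then $\fix(\psi)=p$, and the graphs $H\in\mc Q$ agree on the fixed edges and satisfy $H(\psi(e))=1-H(e)$ on the moved edges. We identify $\mc Q$ with $\{0,1\}^f$ by taking one variable $H(e)$ from each two-element orbit.

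Call edges $e,e'$ \emph{adjacent}, written $e\sim e'$, if $|e\cap e'|=r-1$. Let $F(H)$ be the number of adjacent pairs in $G\setminus H$ minus the number in $H\setminus G$. Thus $F(H)=0$ whenever these two graphs are isomorphic. Their indicator functions are $G(1-H)$ and $H(1-G)$, so expanding gives
\[
F(H)=\sum_{\{e,e'\}:\,e\sim e'}\Big[G(e)G(e')\big(1-H(e)-H(e')\big)+\big(G(e)+G(e')-1\big)H(e)H(e')\Big].
\]
On $\mc Q$ this is a multilinear polynomial of degree at most two, and it suffices to show that it is nonzero. We suppose that $F\equiv0$ and deduce that $G\in\mc Q$. We will twice use that three numbers whose pairwise sums vanish are all zero.

\medskip\noindent\textbf{Moved edges.}
For a moved edge $e$, put $z(e)=G(e)+G(\psi(e))-1$. Let $e,e'$ be moved edges in different orbits. Collecting the four pairs between these orbits, we see that the product of their two variables has coefficient
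\begin{equation}\label{eq:coefficient}
\pm\big(z(e)+z(e')\big)\big(\mathbf 1_{e\sim e'}-\mathbf 1_{e\sim\psi(e')}\big).
\end{equation}
Given a moved edge $e_1$, pick $v\in e_1$ with $\psi(v)\notin e_1$, and pick $a_1\in e_1\setminus\{v\}$. Choose vertices $a_2,a_3\notin e_1$ in two different cycles of $\psi$ (of length one or two) that contain neither $v$ nor $a_1$. The edges $e_i=(e_1\setminus\{a_1\})\cup\{a_i\}$, $i=1,2,3$, are pairwise adjacent. They contain $v$ but not $\psi(v)$, so they are moved. For $i<j$, the cycle $C$ of $a_j$ satisfies $|\psi(e_j)\cap C|=|e_j\cap C|>|e_i\cap C|$. Hence $\psi(e_j)\setminus e_i$ contains a vertex of $C$ as well as $\psi(v)$, and $\psi(e_j)$ is neither equal nor adjacent to $e_i$. Now \eqref{eq:coefficient} gives $z(e_i)+z(e_j)=0$ for all $i<j$, so $z(e_1)=0$.

Thus $G$ has exactly one edge in each two-element orbit, and some $H_0\in\mc Q$ agrees with $G$ on all moved edges.

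\medskip\noindent\textbf{Fixed edges.}
For a fixed edge $g$, put $y(g)=G(g)-H_0(g)$. If $e\in G$ is moved, then flipping $\{e,\psi(e)\}$ in $H_0$ adds $e$ to $G\setminus H_0$ and $\psi(e)$ to $H_0\setminus G$. This does not change $F$, and $e,\psi(e)$ are adjacent to the same fixed edges. Therefore
\begin{equation}\label{eq:linear}
\sum_{g\text{ fixed},\ g\sim e}y(g)=0\qquad\text{for every moved edge }e.
\end{equation}
Since $\fix(\psi)=p$, the fixed edges are exactly those that split no pair of $\mc M_\psi$. Given a fixed edge $g_1$, choose a pair $B_1\in\mc M_\psi$ inside it and two pairs $B_2,B_3\in\mc M_\psi$ disjoint from it. Put $K=g_1\setminus B_1$ and $g_i=K\cup B_i$. For $i\ne j$, let $e$ consist of $K$, one vertex of $B_i$ and one vertex of $B_j$. Then $e$ is moved. A fixed edge adjacent to $e$ must differ from it in both $B_i$ and $B_j$, and hence nowhere else. So the fixed edges adjacent to $e$ are precisely $g_i$ and $g_j$. By \eqref{eq:linear}, $y(g_i)+y(g_j)=0$ for all $i\ne j$, so $y(g_1)=0$.

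We conclude that $G=H_0\in\mc Q$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stability}]
Let $\mc G$ be difference-isomorphic but not an involution clique, and let $\mc Q$ be given by Lemma~\ref{lem:class}. There is a graph $G\in\mc G\setminus\mc Q$, and Lemma~\ref{lem:outside} applied to $G$ bounds $|\mc G\cap\mc Q|$. Altogether,
\begin{equation}\label{eq:final}
|\mc G|=|\mc G\cap\mc Q|+|\mc G\setminus\mc Q|\le\tfrac34\cdot2^f+2^{f+2-q/600}\le0.8\cdot2^f.
\end{equation}
This proves Theorem~\ref{thm:stability}, and with it Theorem~\ref{thm:main}.
\end{proof}

\section{Concluding remarks}\label{sec:concluding}

Gishboliner, Jin and Sudakov \cite[Section~4]{GJS} asked for which $n$ and $r$ the maximum equals $2^{f_r(n)}$, and observed that it is larger when $n=r+1$. By Theorem~\ref{thm:main}, only finitely many pairs with $2\le r\le n-2$ are exceptions. In particular, the optimal threshold in their theorem is $n_0(r)=r+2$ for all large $r$. Exceptions do exist: the six one-edge graphs on four vertices form a difference-isomorphic family, while $2^{f_2(4)}=4$. Our constants are too wasteful to determine the full list.

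\begin{thebibliography}{9}

\bibitem{Alon}
N. Alon. Graph-codes: questions, results and methods. Takagi Lectures, Tokyo, 2025.

\bibitem{AGKMS}
N. Alon, A. Gujgiczer, J. K\"orner, A. Milojevi\'c and G. Simonyi. Structured codes of graphs. SIAM J. Discrete Math. 37 (2023), 379--403.

\bibitem{EFF}
D. Ellis, Y. Filmus and E. Friedgut. Triangle-intersecting families of graphs. J. Eur. Math. Soc. 14 (2012), 841--885.

\bibitem{Erdos}
P. Erd\H{o}s. On a lemma of Littlewood and Offord. Bull. Amer. Math. Soc. 51 (1945), 898--902.

\bibitem{EKR}
P. Erd\H{o}s, C. Ko and R. Rado. Intersection theorems for systems of finite sets. Quart. J. Math. Oxford Ser. (2) 12 (1961), 313--320.

\bibitem{GJS}
L. Gishboliner, Z. Jin and B. Sudakov. Difference-isomorphic graph families. arXiv:2312.06610, 2023.

\bibitem{NS}
N. Nisan and M. Szegedy. On the degree of Boolean functions as real polynomials. Comput. Complexity 4 (1994), 301--313.

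\bibitem{Stein}
E. M. Stein. \textbf{Harmonic analysis: real-variable methods, orthogonality, and oscillatory integrals}. Princeton University Press, 1993.

\end{thebibliography}

\appendix
\section{Sharp forms of the stability result}

Here $r$ is fixed, and implicit constants may depend on it. The case $r\ge3$ of the next theorem is due to \cite[Theorem~2.7]{GJS}, and \cite[Proposition~A.1]{GJS} shows that its exponent has the right order.

\begin{theorem}\label{thm:sharp}
Let $\mc G$ be a difference-isomorphic family that is not an involution clique. Then $|\mc G|\le(\frac12+O(n^{-1/2}))2^f$ if $r=2$, and $|\mc G|\le2^{f-\Omega(n^{r-2})}$ if $r\ge3$.
\end{theorem}

The term $2^{f+2-q/600}$ in \eqref{eq:final} is negligible in both cases. It is therefore enough to prove Lemma~\ref{lem:outside} with these bounds in place of $\frac34\cdot2^f$. We keep the notation of that lemma and its proof.

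\begin{proof}[Proof for $r=2$]
We may again assume that $|\mc Q|=2^f$, and we have seen that $F\not\equiv0$. If $z\equiv0$, then $F$ has degree at most one by \eqref{eq:coefficient}, so it vanishes on at most half of $\mc Q$.

Otherwise, take a moved edge $e_1$ with $z(e_1)\ne0$. The construction of $e_2,e_3$ can be continued, using a new cycle of $\psi$ each time, to give edges $e_1,\dots,e_t$ with $t=\Omega(n)$. As before, the product of the variables of $e_i$ and $e_j$ has coefficient $\pm(z(e_i)+z(e_j))$. Let $\zeta\in\{-1,0,1\}$ be a most frequent value among the $z(e_j)$. There is an $i$ with $z(e_i)+\zeta\ne0$: take $i=1$ if $\zeta=0$, and any $i$ with $z(e_i)=\zeta$ otherwise. Write $F=xL+F'$, where $x$ is the variable of $e_i$ and $L,F'$ do not involve $x$. Then $L$ is affine and depends on at least $t/3-1$ variables.

By the Erd\H{o}s--Littlewood--Offord inequality \cite{Erdos}, a real affine function that depends on exactly $\ell\ge1$ variables vanishes on at most a $\binom{\ell}{\floor{\ell/2}}2^{-\ell}=O(\ell^{-1/2})$ fraction of the cube. Wherever $L\ne0$, at most one value of $x$ gives $F=0$. So $F$ vanishes on at most a $\frac12+O(n^{-1/2})$ fraction of $\mc Q$.
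\end{proof}

\begin{proof}[Proof for $r\ge3$]
If $\psi$ has at least $n/2$ fixed points, then $\fix(\psi)=\Omega(n^r)$ and $|\mc Q|\le2^{f-\Omega(n^r)}$. So assume that $\psi$ has at least $n/4$ cycles of length two. Let $\varphi$ differ from $\psi$ on $k\ge1$ vertices, and put
\[
D=\big\{e:\psi(e)\notin\{e,\varphi(e),\varphi^{-1}(e)\}\big\}.
\]

We first show that $|N_\varphi(G)\cap\mc Q|\le2^{f-|D|/4}$. The two-element orbits of $\psi$ and the choosable pairs for $(G,\varphi)$ are two matchings on the set of edges. The symmetric difference of two members of $N_\varphi(G)\cap\mc Q$ is a union of pairs of the first matching, and also of the second. It is therefore a union of alternating cycles, where a common pair counts as a cycle of length two. Give weight $\frac14$ to the edges of $D$ and weight $\frac12$ to the other edges moved by $\psi$. The alternating cycles are disjoint, and each has weight at least $1$, because a cycle meeting $D$ has length at least four. So there are at most $f-|D|/4$ of them, as required.

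Next we show that $|D|=\Omega(kn^{r-2})$. Let $v$ be one of the $k$ vertices moved by $\sigma=\psi\varphi$, and let $w$ be a vertex moved by $\sigma'=\psi\varphi^{-1}$. An edge lies in $D$ if it splits $\{v,\sigma(v)\}$, $\{w,\sigma'(w)\}$ and some $2$-cycle of $\psi$. There is a set $S\ni v$ of size at most two that splits the first two pairs: take $\{v\}$ if $v\in\{w,\sigma'(w)\}$, and otherwise add an element of $\{w,\sigma'(w)\}\setminus\{\sigma(v)\}$. Extend $S$ by one vertex from a $2$-cycle of $\psi$ disjoint from both pairs, and then by $r-1-|S|\ge r-3$ vertices outside all three pairs. This gives $\Omega(n^{r-2})$ edges of $D$ containing $v$, and each edge arises for at most $r$ choices of $v$.

Since $G\notin\mc Q$, we have $N_\psi(G)\cap\mc Q=\emptyset$. Summing over $\varphi\ne\psi$, the number of $H\in\mc Q$ with $G\setminus H\cong H\setminus G$ is at most $\sum_{k\ge1}n^k2^{f-\Omega(kn^{r-2})}\le2^{f-\Omega(n^{r-2})}$.
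\end{proof}

A small modification of the example in \cite[Proposition~A.1]{GJS} shows that the constant $\frac12$ is best possible.

\begin{proposition}
For $r=2$ and large $n$, some difference-isomorphic family of size $2^{f-1}+1$ is not an involution clique.
\end{proposition}

\begin{proof}
Let $\psi=(1\,2)(3\,4)(5\,6)\cdots$ have at most one fixed point, and let $\varphi$ act as the cycle $(1\,2\,3\,4)$ on $\{1,2,3,4\}$ and as $\psi$ elsewhere. Let $G$ consist of the edges $12$ and $13$, the edges $1v$ and $3v$ for all $v\ge5$, and one edge from each two-element orbit of $\psi$ inside $\{5,\dots,n\}$. The choosable pairs for $(G,\varphi)$ are $\{12,23\}$ and the $f-1$ two-element orbits of $\psi$ other than $\{14,23\}$. So the $2^{f-1}$ members of $N_\varphi(G)$ containing $23$ lie in one $\psi$-class, and together with $G$ they form a difference-isomorphic family.

An involution supplying all the isomorphisms in this family would swap the two edges in each of these $f-1$ orbits. It would then differ from $\psi$ on at most $p+2<2q$ edges, and so would equal $\psi$ by Lemma~\ref{lem:distance}. This is impossible, since $\psi$ fixes the edge $12$, which belongs to $G$ and to no other member.
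\end{proof}

\end{document}
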